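# Efficient Truthful Mediators for Aggregative Games of Any Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We study large games in which each player's payoff is a Lipschitz function of her own action and of $d$ linear statistics of the other players' actions. Both the function and the statistics may be private. The class contains multi-dimensional aggregative games and large polymatrix games. For any fixed number of actions, we give a *weak mediator*, one that can neither verify reports nor enforce its advice, with running time polynomial in $d$ and in the number of players $n$. Reporting truthfully and following the advice is an ex-post Nash equilibrium up to an error that is a fixed power of $(\log d)/n$. The previous mediator for aggregative games takes time exponential in $d$, and its error grows like $\sqrt d$.

Earlier weak mediators compute approximate Nash equilibria, which is PPAD-hard in our class. Ours builds a separate, correct forecast for each player and implements a correlated equilibrium. The same method gives a jointly differentially private mediator for network games, whose error vanishes once the degree exceeds a fixed power of $\log n$.

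## 1 Introduction

Suppose that many firms must each decide whether to adopt a new technology. One firm cares about adoption among its suppliers, another about its customers, and a third about several regional markets at once. No firm matters much to any other. But no firm knows what the others care about, and there may be no common prior from which to guess.

Kearns et al. (2014) and Rogers and Roth (2014) proposed coordinating such games through a mediator that collects reports and recommends actions. A *strong* mediator can verify the reports, and a *weak* mediator cannot. The aim is that *good behavior*, meaning an honest report followed by obedience, should be nearly optimal for each player whatever the types of the others.

Strong mediators are efficient in every large game, because a correlated equilibrium can be computed privately and quickly. This does not yield a weak mediator, since a lie may extract more informative advice than the truth (Kearns et al., 2015). The published weak mediators avoid the problem by computing a Nash equilibrium, and they inherit its computational cost. For games with a common $d$-dimensional aggregator, Cummings, Kearns, Roth and Wu (2015) search a grid whose size is exponential in $d$.

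In this paper we remove the exponential dependence on $d$, and we also allow each player a private aggregator. The parameter that remains is the *rank* $r$, the dimension of a single player's effect on the others. With $m$ actions the rank is at most $m-1$. It is $1$ when each player chooses a quantity or an effort level.

| Mediator | Games | Strength | Outcome | Time | Error |
|---|---|---|---|---|---|
| Kearns et al. (2014) | Large | Strong | Correlated | Polynomial | Inverse polynomial |
| Rogers and Roth (2014) | Congestion | Weak | Nash | Polynomial | Inverse polynomial |
| Cummings et al. (2015) | One public aggregator | Weak | Nash | Exponential in $d$ | $\tilde O(\sqrt d\,n^{-1/3})$ |
| Theorem 2 | Private aggregators | Weak | Correlated | Polynomial | $O\big((\log(2d)/n)^{1/(6r+7)}\big)$ |
| Theorem 3 | Networks of degree $D$ | Weak | Correlated | Polynomial | $\tilde O(D^{-1/(5r+9)})$ |

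*Table 1. Prior-free mediators. The rank is fixed, and each player has influence $O(1/n)$, or $O(1/D)$ on each neighbor in the last row.*

### 1.1 Our Results and Techniques

**Theorem 1 (Informal).** *Every large binary-action game with $d$-dimensional private aggregators has a weak mediator that runs in time $\mathrm{poly}(n,d)$ and makes good behavior an $\eta$-approximate ex-post Nash equilibrium, where*
$$\eta=O\big((\log(2d)/n)^{1/13}\big).$$
*The same holds for every fixed rank, with an exponent that depends on the rank.*

To our knowledge, this is the first weak mediator with polynomial running time and inverse-polynomial error for a class in which approximate Nash equilibria are PPAD-hard to find.

Our mediator prepares a list of *states*, each of which plans a probability of action $1$ for every player. It draws one state in secret, gives each player a partial signal about it, and recommends her best response to that signal. If the signals hardly depend on her report, lying cannot help her. The difficulty is to make the best responses reproduce the plan.

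Suppose first that we knew a distribution for one player's type. Call a state *high* if, on learning it, she would play $1$ at least as often as planned, and *low* if at most as often. Take a high and a low state with nearly equal plans, and give her the same signal in both. For a suitable mixing ratio, her average response matches the plan.

We therefore keep a table with one state for each planned probability $0,1/L,\dots,1$. The first is high and the last is low, so some adjacent pair can be pooled until one of the two is used up. The vacated probability becomes her plan in the next state. Every player has her own table, so we never wait for a $d$-dimensional aggregate to repeat.

We have no distribution of types, and a player's own report must not shape her table. We use instead a public predictor of her responses. It need not be right about her. Its errors need only cancel in the aggregators, and a small number of private audits suffices to arrange this.

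The result has limits. The exponent decays with the rank, and we do not obtain a polynomial rate for arbitrary large games. For constant $d$, the mediator of Cummings et al. has a better rate and can also optimize a linear objective.

### 1.2 Related Work

The closest work is Cummings et al. (2015), whose model we generalize. We use the definition of a weak mediator from that line of work, the exponential mechanism of McSherry and Talwar (2007), and the billboard model of Hsu et al. (2014). With a common prior, the analogous notion is communication equilibrium (Forges, 1986), which Fujii (2023) computes in time polynomial in the number of types. Our type space may be infinite.

Best responses to calibrated forecasts lead to correlated equilibrium (Foster and Vohra, 1997). Our fixed point on a grid follows the use of fixed points for calibration by Kakade and Foster (2004) and Foster and Hart (2021). Pooling states into posteriors is the splitting construction of information design (Kamenica and Gentzkow, 2011). Training a predictor against audits follows private multiplicative weights (Hardt and Rothblum, 2010) and multicalibration (Hébert-Johnson et al., 2018). Our contribution is the player-by-player table and its combination with such a predictor.

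High dimension is an obstacle for related methods. A single calibrated forecast cannot be learned at a polynomial rate in high dimension (Peng, 2025). Noarov et al. (2023) and Roth and Shi (2024) obtain polynomial rates by serving a fixed list of agents, or agents with linear utilities. The swap-regret algorithms of Dagan et al. (2024) and Peng and Rubinstein (2024) handle very large families of deviations, but need exponentially many rounds in $1/\eta$. When strategy sets themselves are high-dimensional, even correlated equilibria can be PPAD-hard (Anagnostides et al., 2026).

## 2 Model and Preliminaries

### 2.1 Aggregative Games

There are $n\ge2$ players and a set $\mathcal A$ of $m$ actions. Player $j$ affects the others through a public map $h_j:\mathcal A\to[0,1]^r$, and we call $r\ge 1$ the *rank*. The type of player $i$ consists of matrices $\Phi_{ij}\in\mathbb R^{d\times r}$ and a function $u_i:\mathcal A\times\mathbb R^d\to[-1,1]$ that is $1$-Lipschitz in its second argument with respect to $\|\cdot\|_\infty$. Her payoff at the profile $x$ is
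$$u_i(x_i,S_i(x)),\qquad\text{where}\quad S_i(x)=\sum_j\Phi_{ij}h_j(x_j).$$
We take $\Phi_{ii}=0$, since her own term, like any constant, can be moved into $u_i$.

Let $\|\Phi\|$ be the largest $\ell_1$ norm of a row of $\Phi$, so that $\|\Phi w\|_\infty\le\|\Phi\|\|w\|_\infty$. Public bounds $\Gamma_{ij}\ge\|\Phi_{ij}\|$ hold for all types, and $W\ge1$ bounds every sum $\sum_j\Gamma_{ij}$. The game is *$\gamma$-aggregative* if $\Gamma_{ij}=\gamma$ for all $i,j$. In that case we assume $\gamma\ge1/n$ and put $W=\gamma n$.

**Remark 1.** Cummings et al. use one aggregator $\gamma\sum_jf_j(x_j)$ with $f_j(a)\in[-1,1]^d$. Such a game has rank $d$, by taking $h_j=(1+f_j)/2$. It also has rank $m-1$, by letting $h_j$ indicate the action and omitting one default action. Either representation changes $\gamma$ by a factor $O(r)$.

Logarithms are natural, and $O_r$ hides factors that depend only on $r$. Running time counts real arithmetic operations, evaluations of the $u_i$, and random draws.

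### 2.2 Mediated Games

A mediator $M$ maps reported types to a random profile of recommendations, and each player sees only her own. A player may also opt out and receive no advice. Our mediators treat this as the report of a fixed type, so it needs no separate analysis.

**Definition 1.** $M$ is an *$\eta$-weak mediator* if for every type profile $t$, player $i$, report $t_i'$ and function $f:\mathcal A\to\mathcal A$,
$$\mathbb E_{x\sim M(t)}\,u_i(x_i,S_i(x))\ \ge\ \mathbb E_{x\sim M(t_i',t_{-i})}\,u_i(f(x_i),S_i(x))-\eta,$$
where $u_i$ and $S_i$ belong to the true type $t_i$.

This says that good behavior is an $\eta$-approximate ex-post Nash equilibrium. The case $t_i'=t_i$ says that $M(t)$ is an $\eta$-correlated equilibrium of the true game.

**Definition 2 (Kearns et al., 2014).** $M$ is *$(\varepsilon,\delta)$-jointly differentially private* if, whenever $t$ and $t'$ differ only at player $i$, every event $E$ satisfies
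$$\Pr[M(t)_{-i}\in E]\le e^\varepsilon\Pr[M(t')_{-i}\in E]+\delta.$$

## 3 Private Forecast Computation

Our main result is the following.

**Theorem 2.** *Every $\gamma$-aggregative game of rank $r$ has an $\eta$-weak mediator with running time $O_r(1)\cdot\mathrm{poly}(n,m,d)$, where*
$$\eta=O_r\!\left(\gamma n\Big(\frac{\log 2d}{n}\Big)^{1/(6r+7)}\right).$$

We describe the mediator here and defer the proofs to Appendix B. Throughout the description, types mean reported types.

**States and pools.** The mediator creates $T$ states, one per round. With state $z$ it fixes a *plan* $p_j(z)\in[0,1]^r$ for each player. A *forecast* is a distribution $\nu$ over states. Player $j$'s best response to it, with ties broken in a fixed order, is
$$\mathrm{BA}_j(\nu)=\arg\max_a\ \mathbb E_{z\sim\nu}\,u_j\Big(a,\sum_k\Phi_{jk}p_k(z)\Big).$$
Each player receives one unit of mass of every state, and the mediator divides these masses into *pools*. A pool $(\nu,\lambda)$ consists of a forecast and a size, and uses mass $\lambda\nu(z)$ of state $z$.

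**Tables.** Fix an integer $L\ge1$ and put
$$V=\{0,\tfrac1L,\dots,1\}^r,\qquad Y=\{0,\tfrac1{L^2},\dots,1\}^r,\qquad T=L|V|,\qquad B=rL^2|Y|.$$
For $y\in[0,1]^r$, the interpolation weights
$$\omega_v(y)=\prod_{\ell=1}^r\max(0,1-L|y_\ell-v_\ell|)$$
form a distribution over $v\in V$.

Player $j$'s *table* has a slot for each $v\in V$. A slot is either empty or holds the unused mass of one state $z$ with $p_j(z)=v$. When the table is full, each $y\in Y$ defines a forecast $\nu_{j,y}$, which gives probability $\omega_v(y)$ to the state in slot $v$. Her *response* to $y$ is $R_j(y)=h_j(\mathrm{BA}_j(\nu_{j,y}))$.

A *withdrawal* $\lambda\in\mathbb R_{\ge0}^Y$ forms the pools $(\nu_{j,y},\lambda(y))$. It takes mass $\sum_y\lambda(y)\omega_v(y)$ from slot $v$, and its *discrepancy* at state $z$ is
$$\zeta_j(z)=\sum_y\lambda(y)\,\nu_{j,y}(z)\,\big(R_j(y)-p_j(z)\big).$$
We cannot use $R_j$ to choose the withdrawal, because it depends on $j$'s report. We use a predictor $P_j$ in its place.

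**Lemma 1.** *Given a full table and any $P:Y\to[0,1]^r$, one can compute in time $O_r(|Y|)$ a withdrawal $\lambda$ that overdraws no slot, exhausts at least one slot, and satisfies*
$$\sum_y\lambda(y)\le2^r,\qquad \sum_{v\in V}\Big\|\sum_y\lambda(y)\,\omega_v(y)\,(P(y)-v)\Big\|_\infty\le\frac{2^r(2r+1)}L .$$

An *audit* examines the discrepancies and returns *tests* $c_j(z)\in\mathbb R^r$ with $\|c_j(z)\|_1\le1$.

> **Algorithm 1: POOL**
>
> Start with empty tables. In each round $\tau=1,\dots,T$, do the following.
>
> 1. **Plan.** For each $j$, let $p_j(\tau)$ be the first empty slot in her table, and put state $\tau$ there with mass $1$.
> 2. **Learn.** Set every $P_j$ to $0$. For $b=1,\dots,B$:
>    - Let $\lambda_j^b$ be the withdrawal of Lemma 1 for $P_j$ if $j$'s table is full, and $0$ otherwise. Let $\zeta_j^b$ be its discrepancy.
>    - Run the audit to obtain tests $c_j^b$.
>    - For each full table, put $g_j^b(y)=\lambda_j^b(y)\sum_z\nu_{j,y}(z)c_j^b(z)$. Replace $P_j$ by $P_j+g_j^b/(2^rL)$, with each entry clipped to $[0,1]$.
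> 3. **Commit.** Draw $b\in[B]$ uniformly. Carry out the withdrawals $\lambda_j^b$, record their pools, and clear the exhausted slots.
>
> After round $T$, make the mass remaining in each slot a pool whose forecast is a point mass.
>
> Draw $z\in[T]$ uniformly. Independently for each $j$, select her pool $(\nu,\lambda)$ with probability $\lambda\nu(z)$. Call the selected forecast $\nu_j$, and set $x_j^0=\mathrm{BA}_j(\nu_j)$.

By Lemma 1, an empty slot always exists in Step 1. The *billboard* $\mathcal B$ is the record of all audit outputs and all draws in Step 3. It determines the plans and the pools. Each player's pools use exactly one unit of every state. Hence the final selection is well defined, and **given $\mathcal B$ and her selected pool, the posterior of $z$ is exactly $\nu_j$.**

The learning step ensures that no sequence of tests keeps detecting a discrepancy.

**Lemma 2.** *In every round, for every player $j$ and any tests,*
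$$\frac1B\sum_{b=1}^B\sum_z\langle c_j^b(z),\zeta_j^b(z)\rangle\le\frac{C_r}L,\qquad\text{where } C_r=2^r(2r+2).$$

**Audits.** The discrepancies matter to player $k$ through
$$D_k(z)=\sum_j\Phi_{kj}\zeta_j(z),\qquad \mathrm{err}_k=\sum_z\|D_k(z)\|_\infty .$$
To *inspect* $k$, we draw for each existing state $z$ one of the $2d$ signed coordinate vectors of $\mathbb R^d$, denoted $e_k(z)$. The draws are independent, and the vector $e$ has probability proportional to $\exp(\beta\langle e,D_k(z)\rangle)$, where $\beta=TL\log(2d)/W$.

The audit for Theorem 2 inspects one uniformly random player $k$ and returns $c_j(z)=\Phi_{kj}^{\top}e_k(z)/\gamma$. This exposes the inspected player's weights, but any given player is unlikely ever to be inspected.

**Correction.** Random inspections make the plans accurate for most players, and a final step serves the rest. Define
$$\bar h_j(z)=\mathbb E[h_j(x_j^0)\mid\mathcal B,z],\qquad G_i(z,a)=u_i\Big(a,\sum_j\Phi_{ij}\bar h_j(z)\Big),$$
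$$\mathrm{reg}_i(a)=\max_{a'}\mathbb E_{z\sim\nu_i}G_i(z,a')-\mathbb E_{z\sim\nu_i}G_i(z,a).$$
These can be computed from the pools and the reports. The mediator recommends $x_i^0$ if $\mathrm{reg}_i(x_i^0)\le W/\sqrt L$, and otherwise recommends an action with $\mathrm{reg}_i=0$.

Theorem 2 follows by taking $L=\lfloor(n/\log2d)^{2/(6r+7)}\rfloor$.

## 4 An Application to Polymatrix Games

In a large polymatrix game, player $i$ receives
$$b_i(x_i)+\sum_{j\ne i}M_{ij}(x_i,x_j)\in[-1,1],\qquad\text{where } |M_{ij}|\le1/n.$$
Her type consists of $b_i$ and all the matrices $M_{ij}$.

Fix a default action $a_0$, and let $h_j$ indicate the other $m-1$ actions. Give $\Phi_{ij}$ the entries $M_{ij}(a,a')-M_{ij}(a,a_0)$, and let $u_i(a,s)$ be $b_i(a)+\sum_jM_{ij}(a,a_0)+s_a$, clipped to $[-1,1]$. This is a $\gamma$-aggregative game with $d=m$, $r=m-1$ and $\gamma=2(m-1)/n$.

**Corollary 1.** *For fixed $m\ge2$, large polymatrix games with private payoff matrices have a polynomial-time weak mediator with error $O(n^{-1/(6m+1)})$.*

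Unless PPAD is easy, no efficient mediator implements pure Nash equilibria at any inverse-polynomial rate, even for $m=2$. This follows from the population reduction used by Goldberg and Katzman (2022). Rubinstein (2015) shows that for some constant $\varepsilon_0>0$, finding an $\varepsilon_0$-well-supported equilibrium of an $N$-player binary polymatrix game of degree three is PPAD-hard. Replace each player by $n/N$ copies and divide the edge payoffs by $n$. The action frequencies in an $(\varepsilon_0/N)$-approximate pure equilibrium then solve the original instance. For any fixed $c>0$, a polynomially large $n$ makes $n^{-c}\le\varepsilon_0/N$.

## 5 Network Games

In a sparse network, a player may have influence far above $1/n$ on her neighbors. Our method still applies when the weights are public. A *network game* is one in which the $\Phi_{ij}$ are fixed and known, so that only $u_i$ is private. Put $\Gamma_{ij}=\|\Phi_{ij}\|$, and let $\rho\ge W/n$ bound every column norm $(\sum_i\Gamma_{ij}^2)^{1/2}$.

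**Theorem 3.** *Let $\alpha=(\rho\log(2d)/W)^{2/(5r+9)}$. Every network game of rank $r$ has a weak mediator with running time $O_r(1)\cdot\mathrm{poly}(n,m,d)$ and error*
$$\eta=O_r\big(W\alpha\sqrt{\log n}\big).$$
*For every $\delta\in(0,1/2]$, it is $\big(O_r(\alpha\sqrt{\log(1/\delta)}),\delta\big)$-jointly differentially private.*

For example, suppose each player chooses an effort level and cares about the average effort of her neighbors in a $D$-regular graph. Then $r=d=W=1$ and $\rho=D^{-1/2}$, so $\eta=O(D^{-1/14}\sqrt{\log n})$. The theorem also covers the games of Remark 1, so in the original model of Cummings et al. we obtain joint differential privacy as well as truthfulness.

A correction step is unsafe here, because the corrected players might fill one neighborhood. We instead inspect everyone, give more weight to the players who have been served badly so far, and recommend $x^0$ unchanged. The details are in Appendix C.

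## Future Work

The main question left by this work is whether polynomial time and inverse-polynomial error can be achieved together when the rank is large. Anonymous games with many actions are the first case to consider.

A second question is whether an inverse-polynomial rate is possible in all large games, even inefficiently. Any binary-action payoff with influence $\gamma$ can be written as
$$u(a,x_{-i})=\min_y\{u(a,y)+\gamma\|x_{-i}-y\|_1\},$$
which is a Lipschitz function of $2^{n-1}$ affine statistics. For $\gamma=1/n$, Theorem 2 gives vanishing error whenever $2^{o(n)}$ statistics suffice, but says nothing beyond that.

## A Privacy Tools

**Lemma 3 (Exponential mechanism).** *Let $D\in\mathbb R^d$, and draw a signed coordinate vector $e$ with probability proportional to $\exp(\beta\langle e,D\rangle)$. Then $\mathbb E\langle e,D\rangle\ge\|D\|_\infty-\log(2d)/\beta$. Replacing $D$ by $D'$ changes each probability by a factor of at most $\exp(2\beta\|D-D'\|_\infty)$.*

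*Proof.* The logarithm of the normalizing constant is at least $\beta\|D\|_\infty$. It equals $\beta\,\mathbb E\langle e,D\rangle$ plus the entropy of $e$, and that entropy is at most $\log2d$. For the second claim, each weight and the normalizing constant change by a factor of at most $\exp(\beta\|D-D'\|_\infty)$. ∎

**Lemma 4 (Composition; Bun and Steinke, 2016).** *Suppose two processes each produce a finite sequence of outputs. Given any common history, suppose the probabilities of each value of the $s$-th output are within a factor $e^{\varepsilon_s}$ of each other. Put $\sigma^2=\sum_s\varepsilon_s^2$. Then the laws of the two sequences have Kullback–Leibler divergence at most $\sigma^2/2$, and hence total variation distance at most $\sigma/2$. For every $\delta\in(0,1)$, they satisfy the inequality of $(\varepsilon,\delta)$-differential privacy with $\varepsilon=\sigma^2/2+\sigma\sqrt{2\log(1/\delta)}$.*

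**Lemma 5 (Billboard; Hsu et al., 2014).** *If a signal is $(\varepsilon,\delta)$-differentially private, and each player's output is a function of that signal and her own report, then the outputs are $(\varepsilon,\delta)$-jointly differentially private.*

## B Details for POOL

### B.1 Withdrawals and Learning

*Proof of Lemma 1.* Let $\omega'_y$, for $y\in Y$, be the interpolation weights of the fine grid, defined like $\omega_v$ with $L^2$ in place of $L$. The map $w\mapsto\sum_y\omega'_y(w)P(y)$ sends $[0,1]^r$ continuously to itself. By Brouwer's theorem it has a fixed point $w$.

Put $\lambda_0(y)=\omega'_y(w)$. This is a distribution on the corners of a fine cell containing $w$, and that cell lies inside one cell of $V$. For $y$ in its support, $\omega(y)$ and $\omega(w)$ are product distributions on the corners of the larger cell. Their marginals differ by at most $2/L$ in $\ell_1$, so
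$$\sum_v|\omega_v(y)-\omega_v(w)|\le2r/L.$$
Since $\sum_y\lambda_0(y)P(y)=w$,
$$\sum_y\lambda_0(y)\omega_v(y)(P(y)-v)=\omega_v(w)(w-v)+\sum_y\lambda_0(y)\big(\omega_v(y)-\omega_v(w)\big)(P(y)-v).$$
We have $\|w-v\|_\infty\le1/L$ whenever $\omega_v(w)>0$, and always $\|P(y)-v\|_\infty\le1$. Therefore
$$\sum_v\Big\|\sum_y\lambda_0(y)\omega_v(y)(P(y)-v)\Big\|_\infty\le\frac{2r+1}L. \tag{1}$$

Finding a distribution that satisfies (1) on the corners of a given fine cell is a linear program of size $O_r(1)$. We try the cells in a fixed order until one is feasible, and from now on $\lambda_0$ denotes the solution found.

Let $\lambda$ be the largest multiple of $\lambda_0$ that overdraws no slot. It exhausts some slot. It draws on at most $2^r$ slots, each holding mass at most $1$, so $\sum_y\lambda(y)\le2^r$. Scaling (1) completes the proof. ∎

*Proof of Lemma 2.* If the table is not full, all discrepancies vanish. Otherwise drop the index $j$, write $z(v)$ for the state in slot $v$, and let $P^b$ be the predictor used in iteration $b$. The response $R$ is fixed throughout the round. Adding and subtracting $P^b$ gives
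$$\sum_z\langle c^b(z),\zeta^b(z)\rangle=\langle g^b,R-P^b\rangle+\sum_v\Big\langle c^b(z(v)),\ \sum_y\lambda^b(y)\omega_v(y)(P^b(y)-v)\Big\rangle ,$$
where the first inner product on the right is taken in $\mathbb R^{r|Y|}$. By Lemma 1, the last sum is at most $2^r(2r+1)/L$.

For the first term, note that $\|g^b\|_2\le\|g^b\|_1\le2^r$. Put $s=1/(2^rL)$. Clipping does not increase the distance to $R$, so
$$\|P^{b+1}-R\|_2^2\le\|P^b-R\|_2^2-2s\langle g^b,R-P^b\rangle+s^24^r.$$
Summing over $b$ and using $\|P^1-R\|_2^2\le r|Y|=B/L^2$, we obtain
$$\frac1B\sum_b\langle g^b,R-P^b\rangle\le\frac1{2sL^2}+\frac{s4^r}2=\frac{2^r}L .$$
The two bounds add up to $C_r/L$. ∎

**Lemma 6.** *Fix the billboard up to some iteration, and fix the weights $\Phi_{k1},\dots,\Phi_{kn}$.*

1. *We have $\mathrm{err}_k\le2^rW$, and an inspection of $k$ satisfies $\mathbb E\sum_z\langle e_k(z),D_k(z)\rangle\ge\mathrm{err}_k-W/L$.*
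2. *Changing the report of player $j$ changes $\mathrm{err}_k$ by at most $2^r\Gamma_{kj}$. It changes the probability of each outcome of the inspection by a factor of at most $\exp(2^{r+1}\beta\Gamma_{kj})$.*

*Proof.* Responses and plans lie in $[0,1]^r$, so $\sum_z\|\zeta_j(z)\|_\infty\le2^r$. This bounds $\mathrm{err}_k$. Summing Lemma 3 over at most $T$ states gives the rest of the first claim, because $T\log(2d)/\beta=W/L$.

Given the billboard, the report of $j$ affects the discrepancies only through $R_j$. It therefore changes the vectors $D_k(z)$ by at most $2^r\Gamma_{kj}$ in total $\ell_\infty$ norm. The second claim follows from the triangle inequality and Lemma 3. ∎

### B.2 Accuracy and Incentives

From now on, a superscript $\tau$ refers to the withdrawals committed in round $\tau$.

**Lemma 7.** *For every report profile and every player $i$,*
$$\mathbb E\,\mathrm{reg}_i(x_i^0)\le\frac2T\sum_{\tau}\mathbb E\,\mathrm{err}_i^\tau+\frac{2W}L .$$

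*Proof.* Fix $\mathcal B$. Summing over the pools of player $j$,
$$\bar h_j(z)-p_j(z)=\sum_{(\nu,\lambda)}\lambda\nu(z)\big(h_j(\mathrm{BA}_j(\nu))-p_j(z)\big)=\sum_\tau\zeta_j^\tau(z)+\ell_j(z).$$
Here $\ell_j(z)$ comes from the mass left in her table after round $T$. That mass is at most $|V|=T/L$, so $\sum_z\|\ell_j(z)\|_\infty\le T/L$.

Put $E_i(z)=\big\|\sum_j\Phi_{ij}(\bar h_j(z)-p_j(z))\big\|_\infty$. The triangle inequality gives
$$\sum_zE_i(z)\le\sum_\tau\mathrm{err}_i^\tau+WT/L.$$
By the Lipschitz condition, $G_i(z,a)$ is within $E_i(z)$ of the planned payoff $u_i(a,\sum_j\Phi_{ij}p_j(z))$. Since $x_i^0$ maximizes the expected planned payoff under $\nu_i$, we get $\mathrm{reg}_i(x_i^0)\le2\,\mathbb E_{z\sim\nu_i}E_i(z)$. The average of $\nu_i$ over the selected pool is the uniform distribution on $[T]$, and the claim follows. ∎

**Lemma 8.** *Suppose a mediator runs POOL and recommends to each $j$ an action $x_j$ determined by the reports, the billboard and her own selected pool. Suppose that for every report profile and every $i$:*

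1. *changing $i$'s report changes the law of $\mathcal B$ by at most $\Delta$ in total variation;*
2. *$\mathbb E\sum_j\Gamma_{ij}\mathbf 1[x_j\ne x_j^0]\le\xi$;*
3. *$\mathbb E\,\mathrm{reg}_i(x_i)\le\theta$.*

*Then it is an $\eta$-weak mediator with*
$$\eta=\theta+2(\Delta+\xi+\kappa),\qquad\text{where}\quad \kappa=\max_i\Big(\tfrac12\log(2d)\sum_j\Gamma_{ij}^2\Big)^{1/2}.$$

*Proof.* Fix the true types and a player $i$, and let the others report truthfully. In this proof, $u_i$, $S_i$ and $G_i$ are those of her true type. For $j\ne i$, the function $\bar h_j$ depends only on $\mathcal B$ and $t_j$. Since $\Phi_{ii}=0$, the quantity
$$\mathrm{Val}(\mathcal B)=\mathbb E\Big[\max_a\mathbb E_{z\sim\nu_i}G_i(z,a)\ \Big|\ \mathcal B\Big]\in[-1,1]$$
is the same function of $\mathcal B$ whatever she reports.

Let her make any report and play $a_i=f(x_i)$. Given $\mathcal B$ and $z$, the actions $x_j^0$ are independent, and each coordinate of $\Phi_{ij}h_j(x_j^0)$ ranges over an interval of length at most $\Gamma_{ij}$. Hoeffding's lemma and the sub-Gaussian maximal inequality give
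$$\mathbb E\Big\|S_i(x^0)-\sum_j\Phi_{ij}\bar h_j(z)\Big\|_\infty\le\kappa.$$
By hypothesis 2, $\mathbb E\|S_i(x)-S_i(x^0)\|_\infty\le\xi$. Her expected payoff is therefore within $\xi+\kappa$ of $\mathbb E\,G_i(z,a_i)$.

The reports are fixed, so $a_i$ is determined by $\mathcal B$ and her pool. Given these, $z$ has law $\nu_i$. Thus $\mathbb E\,G_i(z,a_i)\le\mathbb E\,\mathrm{Val}(\mathcal B)$.

Let $v^*$ be the value of $\mathbb E\,\mathrm{Val}(\mathcal B)$ when she reports truthfully. By hypothesis 1, any deviation earns at most $v^*+2\Delta+\xi+\kappa$. Under good behavior, hypothesis 3 gives $\mathbb E\,G_i(z,x_i)\ge v^*-\theta$, so she earns at least $v^*-\theta-\xi-\kappa$. Subtracting proves the lemma. ∎

### B.3 Proof of Theorem 2

If $\log2d>n$ the bound is trivial, so assume $L\ge1$. Note that $T=O_r(L^{r+1})$ and $B=O_r(L^{2r+2})$. We verify the hypotheses of Lemma 8.

*Accuracy.* The vector $\Phi_{kj}^\top e_k(z)$ is a signed row of $\Phi_{kj}$, so the tests have $\ell_1$ norm at most $1$. If $k$ is inspected in some iteration, then
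$$\sum_z\langle e_k(z),D_k(z)\rangle=\gamma\sum_j\sum_z\langle c_j(z),\zeta_j(z)\rangle .$$
By Lemma 2, the right side averages to at most $C_rW/L$ over the iterations of a round. The player $k$ is drawn after the iteration's withdrawals are fixed. By Lemma 6, the conditional expectation of the left side is therefore at least $\frac1n\sum_k\mathrm{err}_k-W/L$. The committed iteration is uniform, so
$$\frac1n\sum_k\mathbb E\,\mathrm{err}_k^\tau\le(C_r+1)\frac WL\qquad\text{for every }\tau.$$

Lemma 7 now gives $\frac1n\sum_i\mathbb E\,\mathrm{reg}_i(x_i^0)\le2(C_r+2)W/L$. By Markov's inequality, the expected fraction of corrected players is at most $2(C_r+2)/\sqrt L$. Hypothesis 2 thus holds with $\xi=O_r(W/\sqrt L)$. The correction itself ensures hypothesis 3 with $\theta=W/\sqrt L$.

*Stability.* Draw the $TB$ inspected players in advance. Player $i$ is among them with probability at most $TB/n$. Condition on a sequence that avoids her. The weights of every inspected player are then unaffected by her report, so Lemmas 6 and 4 apply. Since $\beta\gamma=TL\log(2d)/n$,
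$$\Delta\le\frac{TB}n+2^r\beta\gamma\sqrt{TB}=O_r\!\left(\frac{L^{3r+3}+L^{(5r+7)/2}\log2d}{n}\right)=O_r(L^{-1/2}).$$
The last step uses $(5r+7)/2\le3r+3$ and $L^{3r+7/2}\le n/\log2d$.

Finally, $\kappa\le W\sqrt{\log(2d)/n}\le W/\sqrt L$. Lemma 8 gives $\eta=O_r(W/\sqrt L)$, which is the stated bound. Each of $T$, $B$ and $|Y|$ is $O_r(n)$, and every step takes time polynomial in these quantities and in $n$, $m$ and $d$. ∎

## C Details for Network Games

*Proof of Theorem 3.* If $\alpha>1$, a mediator that ignores the reports suffices. Otherwise put $L=\lfloor1/\alpha\rfloor$ and $H=2^rW$.

In round $\tau$ we hold a distribution $\pi^\tau$ over players. Each audit inspects every player independently and returns
$$c_j(z)=\frac1{w_j}\sum_k\pi_k^\tau\,\Phi_{kj}^\top e_k(z),\qquad\text{where}\quad w_j=\sum_k\pi_k^\tau\Gamma_{kj}.$$
If $w_j=0$ it returns $c_j=0$. These tests have $\ell_1$ norm at most $1$, and $\sum_jw_j\le W$.

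After the commit step, we add to the billboard independent bits $o_k^\tau$ with means $\frac14+\mathrm{err}_k^\tau/(2H)$. By Lemma 6, these means lie in $[\frac14,\frac34]$. The weights are
$$\pi_k^\tau\propto\exp\Big(\sqrt{8\log(n)/T}\ \sum_{\tau'<\tau}o_k^{\tau'}\Big).$$
The mediator recommends $x^0$, so Lemma 8 applies with $\xi=0$.

*Accuracy.* In every iteration,
$$\sum_k\pi_k^\tau\sum_z\langle e_k(z),D_k(z)\rangle=\sum_jw_j\sum_z\langle c_j(z),\zeta_j(z)\rangle .$$
As in Appendix B.3, Lemmas 2 and 6 give $\mathbb E\sum_k\pi_k^\tau\mathrm{err}_k^\tau\le(C_r+1)W/L$.

The regret bound for exponential weights (Cesa-Bianchi and Lugosi, 2006, Theorem 2.2) states that, for every $i$ and every sequence of bits,
$$\sum_\tau o_i^\tau\le\sum_\tau\sum_k\pi_k^\tau o_k^\tau+\sqrt{T\log(n)/2}.$$
The weights $\pi^\tau$ are fixed before the bits $o^\tau$ are drawn. Taking expectations and using $T\ge L^2$,
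$$\frac1T\sum_\tau\mathbb E\,\mathrm{err}_i^\tau\le\frac{(C_r+1)W+H\sqrt{2\log n}}L .$$
By Lemma 7, hypothesis 3 holds with $\theta=O_r(W\sqrt{\log n}/L)$.

*Privacy.* Change the report of player $j$. The weights $\Phi$ are public, so Lemma 6 applies to every inspection. It also shows that the mean of $o_k^\tau$ moves by at most $\Gamma_{kj}/(2W)$. Both values of this bit have probability at least $1/4$, so their probabilities change by a factor of at most $\exp(2\Gamma_{kj}/W)$. Lemma 4 therefore applies to the billboard with
$$\sigma^2\le TB\,(2^{r+1}\beta\rho)^2+T\,(2\rho/W)^2=O_r\!\left(L^{5r+7}\Big(\frac{\rho\log2d}W\Big)^2\right)=O_r(L^{-2}).$$
This gives $\Delta=O_r(1/L)$. The state and the selected pools are drawn using the billboard alone, and $x_j^0$ depends only on these data and on $j$'s report. Lemmas 4 and 5 give the stated joint differential privacy.

Finally, $\sum_j\Gamma_{ij}^2\le\rho W$, so $\kappa\le W\sqrt{\rho\log(2d)/W}\le W/L$. Lemma 8 gives
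$$\eta=O_r\big(W\sqrt{\log n}/L\big)=O_r\big(W\alpha\sqrt{\log n}\big).$$
Since $W/\rho\le n$, each of $T$, $B$ and $|Y|$ is again $O_r(n)$, which bounds the running time. ∎
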